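# Large sound waves in relaxing media: global existence past shock formation and sharp decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Jordan–Moore–Gibson–Thompson equation with memory in $\mathbb R^3$ for data of large energy. Every smooth compactly supported profile of amplitude $\varepsilon\ll1$ and length $L$ generates a global smooth solution if $\varepsilon\log L\le(1+\kappa)S_*$, where $S_*$ is the John–Hörmander constant of the profile and $\kappa>0$ is universal. This range contains exponentially large data for which shocks form before dissipation acts. The rescaled pressure then converges to a discontinuous entropy solution of Burgers' equation. For data of any size, we show that a solution staying below an explicit critical pressure is global. For integrable data these solutions approach an explicit diffusion wave, so the known decay rates are optimal.

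## 1. Introduction

Intense ultrasound has a small Mach number, but it steepens into shocks long before it is absorbed. Existence theorems for small data describe the opposite situation, in which absorption dominates from the start. This paper treats the steepening regime for the Jordan–Moore–Gibson–Thompson (JMGT) equation with type I memory,
$$
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+\int_0^t g(s)\Delta\psi(t-s)\,ds=k(\psi_t^2)_t,\qquad x\in\mathbb R^3. \tag{1.1}
$$
Here $\psi$ is the velocity potential, and $u=\psi_t$ is proportional to the acoustic pressure.

Nikolić and Said-Houari [20] proved that small solutions of (1.1) are global and satisfy $\|u(t)\|_{L^2}=O(t^{-3/4})$. They left open whether this rate is sharp. For a wave of amplitude $\varepsilon$ and length $L$, their hypothesis requires $\varepsilon L^{3/2}\ll1$. On the other hand, large solutions of JMGT equations can blow up [22]. We prove three results on what lies in between.

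* **Global existence past shock formation** (Theorems 6.1 and 6.2). Without dissipation, the wave stays smooth for a time of about $Le^{S_*/\varepsilon}$. Absorption needs a time of about $L^2$. Shocks therefore form when $\varepsilon\log L>S_*$. We prove global existence for $\varepsilon\log L\le(1+\kappa)S_*$, for arbitrary profiles and without symmetry, and we identify the limiting shock wave.
* **A critical pressure** (Theorem 5.1). For data of any size, blow-up requires unbounded compression. A solution is global if $ku$ stays below a constant smaller than $(b-\tau c^2)/(2b)$.
* **Sharp decay** (Theorem 7.1). For integrable data, these solutions and those of [20] are asymptotic to one explicit diffusion wave. This answers the question raised in [20].

The main difficulty is that the ratio of absorption time to breaking time can be exponentially large in $1/\varepsilon$. The usual stability estimate loses the exponential of this ratio. We reduce the loss to a power by integrating the equation in time, after which only *falling* pressure counts against us. The nonlinear error is then controlled by a Strichartz estimate.

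Section 2 fixes the setting and reviews earlier work. Section 3 collects preliminaries, and Section 4 contains the linear estimates. Local solvability and the critical pressure are treated in Section 5, global solvability in Section 6, and decay in Section 7.

## 2. Problem setting and modeling

### 2.1. Memory kernel

We work under the following hypotheses, as in [20]. They also allow $g=0$.

**Assumption.** We have $\tau,c>0$, $k\ne0$ and $b>\tau c^2$. The kernel $g\in W^{1,1}(0,\infty)$ is nonnegative and convex, $g'\le-\zeta g$ for some $\zeta>0$, and $c_g^2:=c^2-\int_0^\infty g>0$.

By rescaling $x$ and $\psi$, we assume from now on that $c_g=k=1$. Put
$$
G(t)=\int_t^\infty g,\qquad d=\frac12\Big(b-\tau+\int_0^\infty G\Big)>0,\qquad p_*=\frac{b-\tau c^2}{2b}.
$$
Then $G(0)=c^2-1$, the function $G$ is convex and nonincreasing, and $g+G\le Ce^{-\zeta t}$. The initial values of $(\psi,\psi_t,\psi_{tt})$ are denoted by $(\psi_0,\psi_1,\psi_2)$.

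### 2.2. Long waves

Let $L\ge1$ and $\nu=1/L$. If $\psi$ solves (1.1), then $L^{-1}\psi(Lt,Lx)$ solves
$$
\mathcal L_\nu\psi=(\psi_t^2)_t,\qquad \mathcal L_\nu\psi:=\nu\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-\nu b\Delta\psi_t+g_\nu*\Delta\psi. \tag{2.1}
$$
Here $g_\nu(t)=\nu^{-1}g(t/\nu)$, and $*$ is convolution over $[0,t]$. With $G_\nu(t)=G(t/\nu)$ and $\Box=\partial_t^2-\Delta$, an integration by parts gives
$$
\mathcal L_\nu\psi=\Box\psi+\nu\tau\psi_{ttt}-\nu b\Delta\psi_t-G_\nu*\Delta\psi_t-G_\nu\Delta\psi(0). \tag{2.2}
$$

### 2.3. Previous work

A recent survey is [15]. For memory on bounded domains, see [8, 17]. On the whole space, small solutions were constructed in [24] without memory and in [20, 21] with memory. Said-Houari [25, 26] relaxed the smallness to lower-order Sobolev and Besov norms. These conditions still restrict $L$ to a power of $1/\varepsilon$. Chen [4] treats special complex-valued data. Asymptotic profiles and optimal rates for small solutions without memory are due to Chen and Takeda [5]. The linear equation with memory is studied in [3].

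Nikolić and Winkler [22] proved, on bounded domains and without memory, that blow-up occurs and forces $\|u\|_{L^\infty}$ to be unbounded. Our pressure threshold is an instance of the subcharacteristic condition for relaxation systems [18].

The lifespan of inviscid waves goes back to John [14] and Hörmander [13]. See [12] for the ensuing shock formation. Ginsberg and Rodnianski [9] constructed global inviscid solutions from data that already contain two shocks. Vanishing viscosity limits are known for a given smooth shock front [11], up to shock formation in one dimension [1], and through shock formation for Burgers' equation [29]. Reduced acoustic models are justified in [7], and the formal theory of viscous shocks in diverging waves is in [6].

Estimating an antiderivative in order to exploit compression is an idea from one-dimensional shock theory [10, 19, 23]. We combine it with the three-dimensional inviscid theory.

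## 3. Theoretical preliminaries and notation

### 3.1. Notation

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^3)$, and $L^pX=L^p_tX_x$. We set $H^\infty=\bigcap_m H^m$ and
$$r=|x|,\qquad \omega=x/r,\qquad q=t-r.$$
Constants in $\lesssim$ never depend on $\varepsilon$, $\nu$ or $t$.

### 3.2. Vector fields

Let $Z$ range over the translations, rotations $\Omega$, boosts and scaling of Minkowski space. Put $[f]_N(t)=\sum_{|I|\le N}\|Z^If(t)\|$. We use the standard inequalities [13, Chapter 6]
$$
(1+t)\|f\|_{L^\infty}\lesssim[f]_2,\qquad (1+|q|)^{|\alpha|}|\partial^\alpha f|\lesssim\sum_{|I|\le|\alpha|}|Z^If|, \tag{3.1}
$$
and the identity
$$
(t+r)(\partial_t+\partial_r)=(t\partial_t+r\partial_r)+\sum_i\omega_i(x_i\partial_t+t\partial_i). \tag{3.2}
$$

Suppose that $\Box f=\partial_tH$, and that at $t=0$ the derivatives of $f$ and $H$ are $O(\varepsilon)$ and supported in a fixed ball. Then
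$$
[f]_N(t)\lesssim\varepsilon+\int_0^t[H]_N\,ds. \tag{3.3}
$$
Indeed, $\Box Z^If$ is a sum of first derivatives of functions $Z^{I'}H$ with $|I'|\le|I|$. Integrate by parts in Duhamel's formula, and note that the initial terms are $O(\varepsilon)$ in $\dot H^{-1}(\mathbb R^3)$.

### 3.3. The inviscid problem

Let $f_0,f_1\in C_c^\infty(\mathbb R^3)$, not both zero, and let $\psi_{\rm free}$ be the free wave with these data. Its radiation field
$$F(q,\omega)=\lim_{r\to\infty}r\psi_{\rm free}(r+q,r\omega)$$
is smooth, compactly supported and nonzero. Define
$$
S_*=\frac1{\max F_{qq}},\qquad \Psi^*(s,q,\omega)=\max_y\Big\{F(y,\omega)-\frac{(q-y)^2}{2s}\Big\},\qquad V=\Psi^*_q.
$$
By the Hopf–Lax formula, $V$ is the entropy solution of
$$
V_s=VV_q,\qquad V|_{s=0}=F_q. \tag{3.4}
$$

If $V(s,\cdot,\omega)$ is continuous, then the maximizer $y=q+sV$ takes every real value, so $sF_{qq}(\cdot,\omega)\le1$. Thus for every $s>S_*$ the solution $V(s)$ has a jump, for a nonempty open set of $\omega$.

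**Proposition 3.1** (John [14]; Hörmander [13, Section 6.5, statements and proofs]). *Let $S<S_*$ and $N\in\mathbb N$. For small $\varepsilon>0$, the solution of $\Box\psi^0=((\psi^0_t)^2)_t$ with data $\varepsilon(f_0,f_1)$ is smooth for $\varepsilon\log(1+t)\le S$ and satisfies $[\partial\psi^0]_N\lesssim\varepsilon$ there. Moreover, with $t=e^{s/\varepsilon}$,*
$$\varepsilon^{-1}t\,\psi^0(t,(t-q)\omega)\to\Psi^*(s,q,\omega)\qquad(\varepsilon\to0),$$
*locally uniformly in $(0,S_*)\times\mathbb R\times S^2$.*

## 4. A priori estimates

### 4.1. The energy inequality

For $\sigma\in(\tau,b/c^2)$ and $0<\nu\le1$, let
$$
\mathcal D[f]=(\sigma-\tau)\|f_{tt}\|^2+(b-\sigma c^2)\|\nabla f_t\|^2,
$$
$$
\mathcal E[f]=\tfrac12\|f_t\|^2+\nu\tau(f_t,f_{tt})+\tfrac{\nu^2\tau\sigma}2\|f_{tt}\|^2+\tfrac12\|\nabla(f+\nu\sigma f_t)\|^2+\tfrac{\nu^2\sigma}2(b-\sigma c^2)\|\nabla f_t\|^2.
$$
Then $\mathcal E[f]\simeq\|f_t\|^2+\|\nabla f\|^2+\nu^2\mathcal D[f]$.

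**Lemma 4.1.** *If $f\in C^3([0,t];H^\infty)$ and $\mathcal L_\nu f=h$, then*
$$
\mathcal E[f](t)+\nu\int_0^t\mathcal D[f]\le C\mathcal E[f](0)+\int_0^t\big(h+G_\nu\Delta f(0),\,f_t+\nu\sigma f_{tt}\big).
$$

*Proof.* By scaling, take $\nu=1$. Put $y=\nabla f_t$ and $z=G*y$, so that $z_t=G(0)y-g*y$. Testing (2.2) with $f_t+\sigma f_{tt}$ gives
$$
\frac d{dt}\Big(\mathcal E+\tfrac{\sigma^2G(0)}2\|y\|^2+\sigma(z,y)\Big)+\mathcal D+(z,y)+\sigma(g*y,y)=\big(h+G\Delta f(0),f_t+\sigma f_{tt}\big).
$$
By Pólya's criterion, $g(|t|)$ and $G(|t|)$ are Fourier transforms of nonnegative measures. Hence $\int_0^t(g*y,y)\ge0$. The Cauchy–Schwarz inequality for the second measure gives Staffans' inequality [27],
$$\|z(t)\|^2\le2G(0)\int_0^t(z,y).$$
Therefore $\frac{\sigma^2G(0)}2\|y(t)\|^2+\sigma(z,y)(t)+\int_0^t(z,y)\ge0$. Integration in time proves the claim. ∎

### 4.2. The fundamental solution

Let $K(t,\xi)$ solve the spatial Fourier transform of $\mathcal L_1K=0$, with $K=K_t=0$ and $\tau K_{tt}=1$ at $t=0$. Its Laplace transform is $1/P$, where
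$$
P=\lambda^2(1+\tau\lambda)+|\xi|^2\big(c^2+b\lambda-\tilde g(\lambda)\big)=\lambda^2(1+\tau\lambda)+|\xi|^2\big(1+\lambda(b+\tilde G(\lambda))\big).
$$

**Lemma 4.2.** *There are $\xi_0,\theta,C>0$ with the following properties.*

(i) *For all $\xi$,*
$$\sup_t\big(|\xi K|+|K_t|+|K_{tt}|\big)+\int_0^\infty\big(|K_{tt}|^2+|\xi K_t|^2\big)dt\le C.$$

(ii) *For $0<|\xi|\le\xi_0$ and $j=0,1,2$,*
$$
\partial_t^jK=\sum_\pm a_\pm\lambda_\pm^je^{\lambda_\pm t}+O(e^{-\theta t}),
$$
*where $\lambda_\pm=\pm i|\xi|-d|\xi|^2+O(|\xi|^3)$, $\operatorname{Re}\lambda_\pm\le-\frac34d|\xi|^2$ and $2\lambda_\pm a_\pm=1+O(|\xi|)$.*

(iii) *For $|\xi|\ge\xi_0$,*
$$\int_0^\infty e^{2\theta t}|K_{tt}|^2dt\le C,\qquad |\xi K|+|K_t|+|\xi|^{-2}|K_{tt}|\le Ce^{-\theta t}.$$

*Proof.* Part (i) is the computation of Lemma 4.1 at a fixed frequency.

For (ii), let $\theta_0=\frac12\min(\zeta,1/\tau)$. If $|\xi|$ is small, the second term of $P$ is at most half the first in modulus on $\{\operatorname{Re}\lambda\ge-\theta_0,\ |\lambda|\ge\theta_0\}$. By Rouché's theorem, $P$ has exactly two zeros $\lambda_\pm$ in $\operatorname{Re}\lambda\ge-\theta_0$. They satisfy
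$$\lambda^2=-|\xi|^2\big(1+2d\lambda+O(\lambda^2)\big),\qquad P_\lambda=2\lambda+O(|\xi|^2).$$
Move the inversion contour to $\operatorname{Re}\lambda=-\theta_0$. The remaining integral is $O(e^{-\theta_0t})$. For $j=2$ one uses here that $\lambda^2/P=(1+\tau\lambda)^{-1}+O(|\lambda|^{-3})$.

For (iii), Pólya's criterion gives $\operatorname{Re}\tilde g(iy)\ge0$ and $\operatorname{Re}\tilde G(iy)\ge0$. Hence, at $\lambda=iy$,
$$
\operatorname{Re}\big(P\,\overline{\lambda(1+\sigma\lambda)}\big)\ge(\sigma-\tau)y^4+(b-\sigma c^2)|\xi|^2y^2.
$$
Also $|P(iy)|\ge|\xi|^2/2$ for small $|y|$, uniformly in $|\xi|\ge\xi_0$. Thus $|P(iy)|\gtrsim y^2+|\xi|^2$ for all $y$.

Since $|P_\lambda|\lesssim y^2+|\xi|^2$ near the imaginary axis, we have $|P(x+iy)|\simeq|P(iy)|$ for $|x|\le\theta$, if $\theta<\theta_0$ is small. By (i) and Plancherel's theorem, $\lambda^2/P$ and $|\xi|\lambda/P$ are then uniformly bounded in the Hardy space of $\operatorname{Re}\lambda>-\theta$. The Paley–Wiener theorem yields
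$$\int_0^\infty e^{2\theta t}\big(|K_{tt}|^2+|\xi K_t|^2\big)dt\le C.$$
As $\int_0^\infty K_t\,dt=(\lambda/P)|_{\lambda=0}=0$, integration over $(t,\infty)$ bounds $\xi K$ and $K_t$. Finally, $(1+\tau\partial_t)K_{tt}=-|\xi|^2(K+bK_t+G*K_t)$ bounds $K_{tt}$. ∎

### 4.3. Strichartz estimates

**Lemma 4.3.** *Let $0<\nu\le1$, $\mathcal L_\nu f=h$ and $f(0)=f_t(0)=0$. On any interval $[0,t]$,*
$$
\|f_t\|_{L^\infty H^1}+\nu^{1/4}\|f_t\|_{L^2L^4}\lesssim\|h\|_{L^1H^1}+\nu\|f_{tt}(0)\|_{H^1}. \tag{4.1}
$$
*If also $f_{tt}(0)=0$, then*
$$
\|f_{tt}\|_{L^2L^\infty}\lesssim\nu^{-1/4}\|h\|_{L^1H^2}+\|h\|_{L^2H^2}. \tag{4.2}
$$

*Proof.* We have $\hat f=\nu\tau K^\nu\hat f_{tt}(0)+K^\nu*\hat h$, where $K^\nu=\nu K(t/\nu,\nu\xi)$. Let $W_\pm(t)$ be the multiplier $e^{t\lambda_\pm(\nu\xi)/\nu}\mathbf 1_{\nu|\xi|\le\xi_0}$. We claim that
$$
\|W_\pm(t)\phi\|_{L^2L^4}\lesssim\nu^{-1/4}\|\phi\|. \tag{4.3}
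$$

Let $\phi$ have frequency comparable to $\mu$, and put $z=W_\pm\phi$. Following the interval decomposition of [2], let $I_j=(\nu\mu^2)^{-1}[j,j+1]$. On $I_j$ we have $\|z\|\le e^{-c'j}\|\phi\|$ for some $c'>0$, and
$$\big\|(\partial_t\mp i|\nabla|)z\big\|\lesssim\nu\mu^2\|z\|.$$
Strichartz's inequality [28], $\|e^{\pm it|\nabla|}\phi\|_{L^4(\mathbb R^{1+3})}\lesssim\|\phi\|_{\dot H^{1/2}}$, and Duhamel's formula give $\|z\|_{L^4(I_j;L^4)}\lesssim\mu^{1/2}e^{-c'j}\|\phi\|$. Hölder's inequality in time contributes the factor $(\nu\mu^2)^{-1/4}$. Summing over $j$, and then over $\mu$ by Littlewood–Paley theory, proves (4.3).

By Lemma 4.2, $K^\nu_t$ is a combination of $W_\pm$ with bounded coefficients, plus a remainder $O(e^{-\theta t/\nu})$. Minkowski's inequality and $H^1\subset L^4$ give (4.1).

Similarly, $K^\nu_{tt}$ is a combination of $W_\pm$ with coefficients $O(|\xi|)$, plus a remainder bounded in $L^1_t$ uniformly in $\xi$ and $\nu$. For the first part use (4.3) and $W^{1,4}\subset L^\infty$. For the second use Young's inequality and $H^2\subset L^\infty$. This gives (4.2). ∎

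## 5. Local solvability and the critical pressure

Put $\psi_*=\psi_1+\tau\psi_2-\psi_1^2$. The Laplace transform shows that (1.1) is equivalent to
$$
\hat u=K_t\hat\psi_*+\tau K_{tt}\hat\psi_1-|\xi|^2(c^2K-g*K)\hat\psi_0+K_{tt}*\widehat{u^2}. \tag{5.1}
$$
Since $K_{tt}$ is bounded, this Volterra equation is locally solvable in $H^2$ by contraction. The inequality $\|u^2\|_{H^m}\lesssim\|u\|_{L^\infty}\|u\|_{H^m}$ propagates higher regularity. Thus data in $H^\infty$ give a unique maximal solution $\psi\in C^4([0,T_{\max});H^\infty)$, and
$$
T_{\max}<\infty\quad\Longrightarrow\quad\int_0^{T_{\max}}\|u\|_{L^\infty}\,dt=\infty. \tag{5.2}
$$

Linearizing (1.1) at a constant pressure $p$ changes the coefficient of $\psi_{tt}$ to $1-2p$. The usual stability condition then reads $(1-2p)b>\tau c^2$, that is, $p<p_*$. The same threshold governs solutions of arbitrary size.

**Theorem 5.1.** *For data in $H^\infty$ and $0<p<p_*$, the following are equivalent:*

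(a) $\displaystyle\int_0^{T_{\max}}\|(u-p)_+\|_{L^\infty}\,dt<\infty$;

(b) *$T_{\max}=\infty$ and $u\in L^2(0,\infty;L^\infty)$.*

*In particular, (b) holds if $\sup_{t,x}u<p_*$, and $T_{\max}<\infty$ implies $\int_0^{T_{\max}}\|u_+\|_{L^\infty}dt=\infty$.*

*Proof.* Since $(u-p)_+\le u^2/(4p)$, (b) implies (a).

Assume (a) and put $\varphi=\|(u-p)_+\|_{L^\infty}$. Choose $\sigma<b/c^2$ with $\sigma(1-2p)>\tau$. For $\nu=1$ we then have
$$
\mathcal E[f]-p\|f_t\|^2\gtrsim\mathcal E[f],\qquad \mathcal D[f]-2\sigma p\|f_{tt}\|^2\gtrsim\mathcal D[f]. \tag{5.3}
$$
All norms below are taken over $[0,T_{\max})$. Let $w=u_t$.

*First energy.* The function $H(z)=2\int_0^z y\min(y,p)\,dy$ satisfies $H(z)\le pz^2$. Writing $u=\min(u,p)+(u-p)_+$, we get
$$
(2uw,u+\sigma w)\le\frac d{dt}\int H(u)\,dx+2\sigma p\|w\|^2+C\varphi\,\mathcal E[\psi].
$$
Lemma 4.1, (5.3) and Gronwall's inequality yield
$$u\in L^\infty H^1,\qquad w\in L^\infty L^2\cap L^2L^2,\qquad\nabla u\in L^2L^2.$$

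*Second energy.* Differentiation gives $\mathcal L_1u=2uw_t+2w^2-g\Delta\psi_0$. Pairing the quadratic terms with $w+\sigma w_t$ produces
$$
2\sigma\int uw_t^2+\frac{2\sigma}3\frac d{dt}\int w^3+2\int w^3+2\int uww_t.
$$
The first term is at most $2\sigma p\|w_t\|^2+C\varphi\,\mathcal E[u]$. For any $\eta>0$, the first energy bound gives
$$
\int|w|^3\lesssim\|w\|^{3/2}\|\nabla w\|^{3/2}\le\eta\|\nabla w\|^2+C_\eta\|w\|^2,
$$
$$
\int|uww_t|\le\|u\|_{L^6}\|w\|_{L^3}\|w_t\|\le\eta\big(\|w_t\|^2+\|\nabla w\|^2\big)+C_\eta\|w\|^2.
$$
Take $\eta$ small. Lemma 4.1, (5.3) and Gronwall's inequality now give $w_t,\nabla w\in L^2L^2$.

*Spatial regularity.* By (2.2), $y=\Delta\psi$ satisfies
$$
y+by_t+G*y_t=\tau w_t+w-2uw-G\Delta\psi_0.
$$
The right side lies in $L^2L^2$, because $\|uw\|\lesssim\|u\|_{H^1}\|w\|_{H^1}$. Testing with $y_t$ and using the positive definiteness of $G$, we obtain $\Delta u\in L^2L^2$.

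Since $\|u\|_{L^\infty}^2\lesssim\|\nabla u\|\|\Delta u\|$, we conclude that $u\in L^2L^\infty$. By (5.2), $T_{\max}=\infty$. ∎

## 6. Global solvability in $\mathbb R^3$

Fix $f_0,f_1,f_2\in C_c^\infty(\mathbb R^3)$ with $(f_0,f_1)\ne0$, and consider the data
$$
\psi_0=\varepsilon Lf_0(x/L),\qquad\psi_1=\varepsilon f_1(x/L),\qquad\psi_2=\varepsilon L^{-1}f_2(x/L). \tag{6.1}
$$

**Theorem 6.1.** *There is a universal constant $\kappa>0$ with the following property. For every medium satisfying the Assumption and all $f_0,f_1,f_2$ as above, there is $\varepsilon_0>0$ such that, whenever*
$$
0<\varepsilon\le\varepsilon_0,\qquad1\le L\le e^{(1+\kappa)S_*/\varepsilon},
$$
*the solution of (1.1), (6.1) is global and $u\in L^2(0,\infty;L^\infty)$.*

At the upper end of this range, $(\nabla\psi_0,\psi_1)$ is exponentially large in $\dot H^s$ for every $0\le s<3/2$. To describe the solutions, define the rescaled pressure
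$$
V_\varepsilon(s,q,\omega)=\varepsilon^{-1}r\,u(Lt,Lr\omega),\qquad t=e^{s/\varepsilon},\quad r=t-q>0,
$$
extended by zero to $q\ge t$.

**Theorem 6.2.** *In Theorem 6.1, let $\varepsilon\to0$ and $\varepsilon\log L\to\Lambda>0$. Then, in $L^2(\mathbb R\times S^2)$,*
$$
V_\varepsilon(s)\to V(s)\quad(0<s<\Lambda),\qquad V_\varepsilon(s)\to0\quad(s>\Lambda),
$$
*where $V$ is the entropy solution of (3.4). If $S_*<s<\Lambda$, the limit contains shocks and*
$$\frac{\|\nabla u(Le^{s/\varepsilon})\|}{\varepsilon L^{1/2}}\to\infty.$$

In the rest of this section we work with (2.1), for which the data are $\varepsilon(f_0,f_1,f_2)$. We write $\mathcal R[f]=\mathcal L_\nu f-(f_t^2)_t$.

### 6.1. Stability of compressive approximate solutions

**Proposition 6.3.** *There are $\eta\in(0,1)$ and $C_0>0$, depending only on the medium, with the following property. Let $0<\nu\le1$, and let $\psi$ solve (2.1) with data in $H^\infty$. Let $\bar\psi\in C^\infty([0,\infty);H^\infty)$ satisfy $\bar\psi(0)=\psi(0)$ and $\bar\psi_t(0)=\psi_t(0)$. Put $\bar u=\bar\psi_t$ and $a(t)=\|\bar u(t)\|_{W^{4,\infty}}$.*

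*Suppose that $\sup a\le\eta$ and that, for some $R\ge0$ and $A,B\ge1$,*
$$
\int_0^\infty\|(\bar u_t)_-\|_{L^\infty}+\int_0^Ra\le A,\qquad\int_R^\infty a+\Big(\frac1\nu\int_R^\infty a^2\Big)^{1/2}\le B.
$$
*Set*
$$
\delta=\|\mathcal R[\bar\psi]\|_{L^1H^6}+\nu\|\psi_{tt}(0)-\bar\psi_{tt}(0)\|_{H^6},\qquad\delta'=e^{C_0A}B^6\delta.
$$
*If $\delta'\le\eta\nu^{3/4}$, then $\psi$ is global and*
$$
\|u-\bar u\|_{L^\infty H^3}+\nu^{1/4}\|u-\bar u\|_{L^2L^\infty}\le\delta'.
$$

*Proof.* Let $\phi$ solve $\mathcal L_\nu\phi=-\mathcal R[\bar\psi]$ with data $(0,0,\psi_{tt}(0)-\bar\psi_{tt}(0))$, and put $v=\phi_t$. Applying (4.1) to derivatives of $\phi$ gives
$$
\|v\|_{L^\infty H^6}+\nu^{1/4}\|v\|_{L^2W^{5,4}}\lesssim\delta. \tag{6.2}
$$

Define $\chi=\int_0^t(\psi-\bar\psi-\phi)$ and $w=\chi_{tt}$, so that $u=\bar u+v+w$. The function $\chi$ has zero initial data, and integrating the equation in time gives
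$$
\mathcal L_\nu\chi=\mathcal N:=\mathcal N_0+2\bar uw+(2v+w)w,\qquad\mathcal N_0=(2\bar u+v)v.
$$
By (6.2) and $\|v^2\|_{H^4}\lesssim\|v\|^2_{W^{4,4}}$,
$$
\|\mathcal N_0\|_{L^\infty H^4}\lesssim\delta,\qquad\|\mathcal N_0\|_{L^1H^4}\lesssim(A+B)\delta+\nu^{-1/2}\delta^2\lesssim AB\delta.
$$

We work on an interval starting at $0$ on which
$$
\|w\|_{L^\infty L^\infty}\le\eta,\qquad\|w\|_{L^2L^\infty}\le\nu^{1/2}. \tag{6.3}
$$
There $\varrho(t)=\|v\|_{W^{4,\infty}}+\|w\|_{L^\infty}$ satisfies $\varrho\lesssim\eta$ and $\int\varrho^2\lesssim\nu$. Set $X_{-1}=0$ and
$$
X_j(t)^2=\sum_{|\alpha|\le j}\Big(\sup_{[0,t]}\mathcal E[\partial_x^\alpha\chi]+\nu\int_0^t\mathcal D[\partial_x^\alpha\chi]\Big),\qquad0\le j\le4.
$$

*Step 1: a bound on $w$ at fixed time.* By (2.2),
$$
(1+\nu\tau\partial_t)w=\mathcal N+\Delta\chi+\nu b\Delta\chi_t+G_\nu*\Delta\chi_t.
$$
For $1\le j\le4$, the last three terms are $O(X_j)$ in $H^{j-1}$, and $\|\mathcal N\|_{H^{j-1}}\lesssim\delta+\eta\|w\|_{H^{j-1}}$. Since $w(0)=0$, for small $\eta$ we get
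$$
\sup_{[0,t]}\|w\|_{H^{j-1}}\lesssim X_j(t)+\delta. \tag{6.4}
$$

*Step 2: energy estimates.* For $|\alpha|\le j$, write $\chi^\alpha=\partial_x^\alpha\chi$. Then $\mathcal L_\nu\chi^\alpha=2\bar u\chi^\alpha_{tt}+h_\alpha$, where
$$
\|h_\alpha\|\lesssim\|\mathcal N_0\|_{H^4}+\varrho\|w\|_{H^j}+a\|w\|_{H^{j-1}},
$$
and the last term is absent if $j=0$. We apply Lemma 4.1. The principal term is
$$
\int_0^t(2\bar u\chi^\alpha_{tt},\chi^\alpha_t+\nu\sigma\chi^\alpha_{tt})=\int\bar u\,|\chi^\alpha_t|^2(t)\,dx-\iint\bar u_t|\chi^\alpha_t|^2+2\nu\sigma\iint\bar u\,|\chi^\alpha_{tt}|^2.
$$
It is at most $C\eta X_j(t)^2+C\int_0^t\|(\bar u_t)_-\|_{L^\infty}X_j^2$. Rising pressure, however steep, has the favorable sign.

The other terms contribute at most $C\int_0^t\|h_\alpha\|X_j$. The part with $\mathcal N_0$ is $\lesssim AB\delta X_j(t)$. The dissipation in $X_j$ and $X_{j-1}$ gives
$$
\int_0^t\varrho\|w\|_{H^j}X_j\lesssim X_j(t)\Big(\frac1\nu\int_0^t\varrho^2X_j^2\Big)^{1/2},
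$$
$$
\int_{[R,t]}a\|w\|_{H^{j-1}}X_j\lesssim BX_{j-1}(t)X_j(t).
$$
On $[0,R]$ we use (6.4) for the last integrand instead. After absorption,
$$
X_j(t)^2\lesssim A^2B^2\delta^2+B^2X_{j-1}(t)^2+\int_0^t\varphi X_j^2,
$$
where $\varphi=\|(\bar u_t)_-\|_{L^\infty}+\nu^{-1}\varrho^2+a\mathbf 1_{[0,R]}$. As $\int\varphi\lesssim A$, Gronwall's inequality and induction on $j$ give
$$
X_4+\|w\|_{L^\infty H^3}\lesssim e^{CA}B^5\delta.
$$

*Step 3: closing the estimates.* We have
$$
\|\mathcal N\|_{L^1H^2}\lesssim AB\delta+(A+B)\|w\|_{L^\infty H^2}+\|\varrho\|_{L^2}\|w\|_{L^2H^2}\lesssim e^{CA}B^6\delta.
$$
The same bound holds in $L^\infty H^2$, and hence in $L^2H^2$. By (4.2),
$$\|w\|_{L^2L^\infty}\lesssim\nu^{-1/4}e^{CA}B^6\delta.$$
For $C_0$ large, both inequalities in (6.3) therefore hold strictly. By continuity they persist up to $T_{\max}$, and (5.2) gives $T_{\max}=\infty$. The stated bounds follow together with (6.2). ∎

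### 6.2. Approximation before the shock

Let $\kappa\in(0,\frac12)$, to be fixed later, and assume $\varepsilon\log(1/\nu)\le(1+\kappa)S_*$. Set
$$
R=2\nu^{\kappa-1},\qquad T=8\nu^{-3},\qquad\ell(t)=(1+\nu t)^{1/2}.
$$
We write $X\lessapprox Y$ if $X\le C\nu^{-n\kappa}Y$. Here $C$ may depend on $\kappa$, the medium and the profile, but **$n$ depends only on the number of derivatives in the estimate**. In particular,
$$
\nu R\le2,\qquad(\nu R)^{-1}\lessapprox1,\qquad\log T\lessapprox1,\qquad\varepsilon\log T\lesssim1.
$$
For small $\varepsilon$ we have $\varepsilon\log(R+2)\le(1-\kappa^2/2)S_*$. Hence Proposition 3.1 applies on $[0,R+1]$.

Let $\gamma_i=\frac1{i!}\int_0^\infty s^iG(s)\,ds$. Split the convolution at $t/2$ and use Taylor's formula. For $J\ge1$ this gives, in any spatial norm,
$$
\Big\|G_\nu*f-\sum_{i<J}\nu^{i+1}\gamma_i(-\partial_t)^if\Big\|\lesssim\nu^{J+1}\sup_{[t/2,t]}\|\partial_t^Jf\|+\nu e^{-\zeta t/(4\nu)}\sum_{i<J}\sup_{[0,t]}\|\partial_t^if\|. \tag{6.5}
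$$
Accordingly, $\mathcal L_\nu$ has the expansion $\Box+\sum_{i\ge1}\nu^i\partial_tQ_i$, with
$$
Q_1=\tau\partial_t^2-(b+\gamma_0)\Delta,\qquad Q_i=-\gamma_{i-1}(-\partial_t)^{i-1}\Delta\quad(i\ge2).
$$

Take $J=\lceil1/\kappa\rceil$ and $\psi^0$ from Proposition 3.1. For $1\le j<J$, solve with zero data
$$
\Box\psi^j=\partial_t(2\psi^0_t\psi^j_t+h_j),\qquad h_j=\sum_{0<i<j}\psi^i_t\psi^{j-i}_t-\sum_{i=1}^jQ_i\psi^{j-i}.
$$
We claim that, for each fixed $N$ and small $\varepsilon$,
$$
[\psi^j]_N\lesssim\varepsilon(1+t)^j\qquad(0\le t\le R+1). \tag{6.6}
$$
For $j=0$ this follows from (3.3), because $[(\psi^0_t)^2]_N\lesssim\varepsilon^2/(1+t)$.

Suppose it holds for indices below $j$, with sufficiently many derivatives. Then (3.1) gives $[h_j]_{N+1}\lesssim\varepsilon(1+t)^{j-1}$. The coefficient $\psi^0_t$ and its $Z$-derivatives are $O(\varepsilon/(1+t))$, and this bound has integral $O(1)$. The commuted energy estimate for $\Box-2\partial_t\psi^0_t\partial_t$ therefore gives $[\partial\psi^j]_N\lesssim\varepsilon(1+t)^j$. Now (3.3) gives (6.6).

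Let $\psi^{\rm in}=\sum_{j<J}\nu^j\psi^j$. Then $[\psi^{\rm in}]_N\lesssim\varepsilon$. In its residual the terms of order below $\nu^J$ cancel, so (6.5) and (6.6) give
$$
\|\mathcal R[\psi^{\rm in}]\|_{H^6}\lesssim\varepsilon\nu^J(1+t)^{J-1}+\varepsilon e^{-\zeta t/(4\nu)}.
$$
The integral of this over $[0,R+1]$ is $\lesssim\varepsilon(\nu R)^J+\varepsilon\nu\lesssim\varepsilon\nu$.

Next we remove the part of the wave away from the light cone. Fix smooth functions $\Theta,\vartheta:\mathbb R\to[0,1]$ such that:

* $\Theta$ is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac14,\frac14]$;
* $\vartheta=0$ on $(-\infty,\frac12]$ and $\vartheta=1$ on $[1,\infty)$.

Put
$$
\psi^\flat=\psi^{\rm in}-\vartheta(t/R)\big(1-\Theta(2q/t)\big)\psi^{\rm in}.
$$
The subtracted term is supported where $t\ge R/2$ and $|q|\ge t/8$. By (3.1), its derivatives of order $j$ are $O(\varepsilon R^{-j})$ in $L^2$. Every linear term in (2.1) contains at least two derivatives, and $\|\partial^\alpha\psi^{\rm in}\|_{L^\infty}\lesssim\varepsilon/(1+t)$. So the residual changes by $O(\varepsilon R^{-2})$ in $H^6$. Thus
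$$
[\psi^\flat]_N\lesssim\varepsilon,\qquad\|\mathcal R[\psi^\flat]\|_{L^1(0,R+1;H^6)}\lessapprox\varepsilon\nu. \tag{6.7}
$$

### 6.3. Approximation through the shock

For $t\ge R$, let $\Psi(t,q,\omega)$ solve
$$
\Psi_t=\frac1{2t}\Psi_q^2+d\nu\Psi_{qq},\qquad\Psi(R,q,\omega)=r\psi^\flat(R,r\omega)\big|_{r=R-q}.
$$
The datum is supported in $|q|\le R/4$. The function $U=\Psi_q$ solves the viscous Burgers equation
$$U_t=t^{-1}UU_q+d\nu U_{qq}.$$
Hence $\Psi$ is global, smooth in all variables, and rapidly decreasing in $q$.

Let $|\cdot|_2$ be the norm of $L^2(dq)$. For functions on $[R,T]\times\mathbb R\times S^2$, write $f=\mathcal O(m)$ if
$$
\sup_\omega\,t^i\ell^j\,|\partial_t^i\partial_q^j\Omega^\beta f|_2\lessapprox m(t)\qquad\text{for all }i,j,\beta.
$$
By Sobolev's inequality, the same bounds then hold in $L^\infty$. We have the rules
$$
\partial_t\mathcal O(m)=\mathcal O(m/t),\qquad\partial_q\mathcal O(m)=\mathcal O(m/\ell),\qquad\mathcal O(m)\mathcal O(m')=\mathcal O(mm').
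$$
Since $\ell\le t$, the classes are preserved under multiplication by $\mu(q/t)$ whenever $|\mu^{(j)}(z)|\lesssim(1+|z|)^{-j}$ for all $j$.

**Lemma 6.4.** *On $[R,T]$ we have $\Psi=\mathcal O(\varepsilon)$ and $qU=\mathcal O(\varepsilon)$. Moreover,*
$$
|U|\lesssim\varepsilon,\qquad U_q\ge-C\varepsilon,\qquad\nu(t-R)|U(t)|_2^2\lesssim\varepsilon^2. \tag{6.8}
$$

*Proof.* By (6.7), (3.1) and Sobolev's inequality on $S^2$, all $(q,\omega)$-derivatives of $\Psi$ and $qU$ are $O(\varepsilon)$ in $L^2(dq)$ at $t=R$, uniformly in $\omega$. The maximum principle gives the first bound in (6.8). It also gives the second, since
$$(U_q)_t=t^{-1}U(U_q)_q+d\nu(U_q)_{qq}+t^{-1}U_q^2.$$

Fix $\omega$, and consider
$$
f_t=\lambda t^{-1}Uf_q+d\nu f_{qq}+h,\qquad\lambda\in\{\tfrac12,1\}.
$$
Assume that $|\partial_q^jf(R)|_2\lesssim\varepsilon$ and $\ell^j|\partial_q^jh|_2\lessapprox\varepsilon/t$ for all $j$. We show by induction that
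$$
Y_j:=\sup_{[R,T]}\ell^{2j}|\partial_q^jf|_2^2+\nu\int_R^T\ell^{2j}|\partial_q^{j+1}f|_2^2\,dt\lessapprox\varepsilon^2. \tag{6.9}
$$

For $j=0$, the lower bound on $U_q$ gives
$$
\frac d{dt}|f|_2^2+2d\nu|f_q|_2^2\le C\varepsilon t^{-1}|f|_2^2+2|h|_2|f|_2.
$$
This suffices, as $\varepsilon\log T\lesssim1$ and $\log T\lessapprox1$. If $h=0$, it even gives $Y_0\lesssim\varepsilon^2$.

For $j\ge1$, integration by parts and Young's inequality give
$$
\frac d{dt}|\partial_q^jf|_2^2+d\nu|\partial_q^{j+1}f|_2^2\lesssim\frac1{\nu t^2}|\partial_q^{j-1}(Uf_q)|_2^2+\frac1\nu|\partial_q^{j-1}h|_2^2.
$$
Multiply by $\ell^{2j}$, and use $(\ell^2)'=\nu$ and $\ell^2/(\nu t)\lessapprox1$. We obtain
$$
Y_j\lessapprox\varepsilon^2+Y_{j-1}+\nu\int_R^T\ell^{2j-2}|\partial_q^{j-1}(Uf_q)|_2^2\,dt.
$$

First take $f=\Psi$, $\lambda=\frac12$ and $h=0$. Since $|\partial_q^{j-1}(U^2)|_2\lesssim\|U\|_{L^\infty}|\partial_q^{j-1}U|_2$, the last term is $\lesssim Y_{j-1}$. This proves (6.9) for $\Psi$, and so $\ell^i\|\partial_q^iU\|_{L^\infty}\lessapprox1$ for all $i$. For general $f$, Leibniz's rule now bounds the last term by $\lessapprox\sum_{i<j}Y_i$. This proves (6.9) in general.

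Apply (6.9) successively to $\Omega^\beta\Psi$, and then to $\Omega^\beta(qU)$, by induction on $|\beta|$. For the latter, use
$$
(qU)_t=t^{-1}U(qU)_q+d\nu(qU)_{qq}-t^{-1}U^2-2d\nu U_q.
$$
In each case $\lambda=1$. The source $h$ consists of $t^{-1}$ times products of previously estimated functions, and possibly the term $-2d\nu\Omega^\beta U_q$. Since $\nu\ell^{-2}\le1/t$, it satisfies the hypothesis. The bounds on time derivatives follow inductively from the equations, because $\nu t\le\ell^2$.

Finally, $|U|_2$ is nonincreasing, and $\nu\int_R^T|U|_2^2\lesssim\varepsilon^2$ by the bound on $Y_0$ for $\Psi$. This gives the last part of (6.8). ∎

Define
$$
\Phi=\big(1-\vartheta(t/T)\big)\Theta(q/t)\Psi,\qquad\psi^{\rm out}(t,x)=r^{-1}\Phi(t,t-r,\omega).
$$
This function vanishes for $t\ge T$, and $t/2\le r\le3t/2$ on its support. If $f=\mathcal O(m)$ is supported in $|q|\le t/2$, then, as a function of $(t,x)$,
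$$
\|\partial^\alpha(f/r)\|+t\|\partial^\alpha(f/r)\|_{L^\infty}\lessapprox m\,\ell^{-|\alpha|}. \tag{6.10}
$$

In the variables $(t,q,\omega)$, the time derivative at fixed $x$ is $D=\partial_t+\partial_q$. The bound on $qU$ implies $(1-\Theta(q/t))U=\mathcal O(\varepsilon/t)$ and $qD\Phi=\mathcal O(\varepsilon)$. For $R\le t\le T/2$ we therefore have
$$
\begin{aligned}
r\psi^{\rm out}_t&=D\Phi=U+\mathcal O(\varepsilon/t),\\
r\Box\psi^{\rm out}&=2\Phi_{tq}+\Phi_{tt}-r^{-2}\Delta_\omega\Phi=2U_t+\mathcal O(\varepsilon t^{-2}),\\
r\partial_t(\psi^{\rm out}_t)^2&=D\big(r^{-1}(D\Phi)^2\big)=t^{-1}(U^2)_q+\mathcal O(\varepsilon t^{-2}).
\end{aligned} \tag{6.11}
$$
The last line uses $r^{-1}=t^{-1}+q/(rt)$.

Both $r\psi^{\rm out}_{ttt}$ and $r\Delta\psi^{\rm out}_t=r\psi^{\rm out}_{ttt}-D(r\Box\psi^{\rm out})$ equal $U_{qq}+\mathcal O(\varepsilon t^{-1}\ell^{-2})$. Since $\tau-b-\gamma_0=-2d$, Burgers' equation yields
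$$
r\big[(\Box+\nu\partial_tQ_1)\psi^{\rm out}-\partial_t(\psi^{\rm out}_t)^2\big]=2U_t-2d\nu U_{qq}-t^{-1}(U^2)_q+\mathcal O(\varepsilon t^{-2})=\mathcal O(\varepsilon t^{-2}).
$$
For $T/2\le t\le T$, each of the three terms on the left is $\mathcal O(\varepsilon t^{-1}\ell^{-1})$. By (6.10),
$$
\big\|(\Box+\nu\partial_tQ_1)\psi^{\rm out}-\partial_t(\psi^{\rm out}_t)^2\big\|_{L^1(R,\infty;H^6)}\lessapprox\frac\varepsilon R+\frac\varepsilon{\ell(T)}\lessapprox\varepsilon\nu. \tag{6.12}
$$

Also $r\psi^{\rm out}_{tt}=(1-\vartheta(t/T))\Theta(q/t)U_q+\mathcal O(\varepsilon/t)$. Hence (6.8) gives the one-sided bound
$$
\psi^{\rm out}_{tt}\ge-C\varepsilon t^{-1}-C\varepsilon\nu^{-n\kappa}t^{-2}\qquad(R\le t\le T). \tag{6.13}
$$

### 6.4. Proof of Theorem 6.1

Set
$$
\bar\psi=\big(1-\vartheta(t-R)\big)\psi^\flat+\vartheta(t-R)\psi^{\rm out}.
$$
This function has the required first two initial values, and $\bar\psi_{tt}(0)=O(\varepsilon)$ in $H^6$. By (6.7) and (6.10),
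$$
\|\partial^\alpha\bar\psi\|+(1+t)\|\partial^\alpha\bar\psi\|_{L^\infty}\lessapprox\varepsilon\ell^{-|\alpha|}\qquad(t\ge0). \tag{6.14}
$$
For $t\le R$ this holds with $\lesssim$.

We estimate the residual on three time intervals.

* On $[0,R]$, use (6.7).
* On $[R,R+1]$, let $\psi^{\rm dif}=\psi^{\rm out}-\psi^\flat$. It vanishes at $t=R$, and
$$(\partial_t+\partial_r)(r\psi^{\rm dif})=\Phi_t-\psi^\flat-r(\partial_t+\partial_r)\psi^\flat.$$
By Lemma 6.4, (3.2) and (6.7), the right side and its derivatives are $\lessapprox\varepsilon/R$ in $L^2(dq\,d\omega)$. Integrating along outgoing rays gives $\|\partial^\alpha\psi^{\rm dif}\|\lessapprox\varepsilon/R$. Thus $\|\mathcal R[\bar\psi]-\mathcal R[\psi^\flat]\|_{H^6}\lessapprox\varepsilon/R$ on this unit interval.
* For $t\ge R+1$, use (6.12), and apply (6.5) with $J=1$ to $f=\Delta\bar\psi_t$. By (6.14), the Taylor remainder is $\lessapprox\varepsilon\nu^2\ell^{-4}\le\varepsilon t^{-2}$. The exponentially decaying terms, including $G_\nu\Delta\bar\psi(0)$, have integral $\lessapprox\varepsilon\nu$.

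Altogether, $\delta\lessapprox\varepsilon\nu$ in Proposition 6.3.

The bounds needed in that proposition involve a fixed number of derivatives of $\Psi$. So all exponents $n$ above are bounded by a universal integer. For $\kappa$ small, (6.13) and (6.14) give
$$
\sup a\lesssim\varepsilon,\qquad A\lesssim1+\varepsilon\log T\lesssim1,\qquad B\lessapprox1.
$$
Hence $\delta'\le C\varepsilon\nu^{1-n_0\kappa}$ with a universal $n_0$. Fix $\kappa$ so that also $n_0\kappa\le\frac14$. Then
$$
\delta'\le C\varepsilon\nu^{3/4}, \tag{6.15}
$$
and Proposition 6.3 applies for all small $\varepsilon$. Since $\bar u$ is bounded and vanishes for $t\ge T$, we also get $u\in L^2L^\infty$. ∎

### 6.5. Proof of Theorem 6.2

Now $\nu\to0$. By (6.15), we may replace $u$ by $\bar u$. Let $t=e^{s/\varepsilon}$. Passing to subsequences, we may assume that one of the following cases occurs.

*Case 1: $t\le R+1$.* Then $s\le(1-\kappa)\Lambda<S_*$. By the bound on $\psi^{\rm dif}$, we may replace $\bar\psi$ by $\psi^\flat$. The correctors $\nu^j\psi^j$ have relative size $O(\nu R)\to0$. So Proposition 3.1 gives $\varepsilon^{-1}r\psi^\flat\to\Psi^*(s)$ locally uniformly in $(q,\omega)$.

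By (6.7) and interpolation, the $q$-derivatives also converge locally uniformly. By (3.2), the difference $r\psi^\flat_t-\partial_q(r\psi^\flat)$ is locally $O(\varepsilon/t)$. The bound $\|q\psi^\flat_t\|\lesssim\varepsilon$ from (3.1) controls large $|q|$. Hence $V_\varepsilon(s)\to V(s)$ in $L^2$.

*Case 2: $t\ge R+1$ and $s<\Lambda$.* Put $s_0=(1-\kappa)\Lambda=\lim\varepsilon\log R$. The preceding argument at time $R$ shows that $\varepsilon^{-1}U(R)\to V(s_0)$ locally uniformly. The weighted bounds at $t=R$ give convergence in $L^1(dq)$ for each $\omega$, and uniformly bounded total variation.

In the variable $s=\varepsilon\log t$, the function $\varepsilon^{-1}U$ solves the equation in (3.4) with added viscosity $\mu(s)=d\nu t/\varepsilon$. Kuznetsov's estimate [16] bounds its $L^1$ distance to $V(s)$ by the initial distance plus $C(\int\mu\,ds)^{1/2}$. The proof of that estimate is unchanged for time-dependent viscosity. Here $\int\mu\,ds\le d\nu t\to0$.

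Thus $\varepsilon^{-1}U\to V(s)$ in $L^1(dq)$, and by (6.8) also in $L^2(dq)$. As $|U|_2\lesssim\varepsilon$ uniformly in $\omega$, dominated convergence and the first line of (6.11) prove the claim.

*Case 3: $s>\Lambda$.* Then $\nu(t-R)\to\infty$. For $t\le T$ we have $r\bar u=(1-\vartheta(t/T))U+\mathcal O(\varepsilon/t)$, which is $o(\varepsilon)$ in $L^2$ by (6.8). For $t\ge T$ we have $\bar u=0$.

Finally, let $S_*<s<\Lambda$. By Section 3.3, $V_q(s)\notin L^2_{\rm loc}$. Weak lower semicontinuity forces $\varepsilon^{-1}\|\nabla u(t)\|\to\infty$. Undoing the scaling gives the last assertion. ∎

**Remark 6.5** (On the range of $L$). The constant $\kappa$ given by the proof is small, and we have not optimized it. It nevertheless allows the absorption time to exceed the breaking time by the factor $e^{\kappa S_*/\varepsilon}$. We do not prove global existence for all $L$ at fixed $\varepsilon$.

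## 7. Decay rates for the JMGT equation in $\mathbb R^3$

We return to (1.1). Define the diffusion wave $\mathcal G$ by
$$\hat{\mathcal G}(t,\xi)=\cos(|\xi|t)\,e^{-d|\xi|^2t}.$$

**Theorem 7.1.** *Let $\nabla\psi_0\in H^1$, $\psi_1\in H^2$ and $\psi_2\in H^1$, and assume that $\nabla\psi_0$, $\nabla\psi_1$ and $\psi_1+\tau\psi_2$ belong to $L^1$. Suppose that (5.1) has a global solution $u\in C([0,\infty);H^2)\cap L^2(0,\infty;L^\infty)$. Put*
$$M=\int(\psi_1+\tau\psi_2-\psi_1^2)\,dx.$$
*Then, as $t\to\infty$,*
$$
\|u(t)-M\mathcal G(t)\|=o(t^{-3/4}),\qquad t^{3/4}\|u(t)\|\to\frac{|M|}{\sqrt2\,(8\pi d)^{3/4}}.
$$

No smallness is assumed. The theorem applies to the solutions of Theorem 6.1, and to those of Theorem 5.1 with integrable data.

*Proof.* Let $u^{\rm lin}$ be given by the first three terms of (5.1). By Lemma 4.2(iii), its high frequencies decay exponentially in $L^2$. For $|\xi|\le\xi_0$, part (ii) of the lemma gives, for some $c'>0$,
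$$
|K_t-\hat{\mathcal G}|+|K_{tt}|\lesssim|\xi|e^{-c'|\xi|^2t}+e^{-\theta t},\qquad|\xi|\big(|K|+|g*K|\big)\lesssim e^{-c'|\xi|^2t}.
$$
For $j=0,1$, the function $\widehat{\nabla\psi_j}$ is bounded, continuous and parallel to $\xi$. It therefore vanishes at $\xi=0$. Also $\hat\psi_*(0)=M$. Rescaling $\xi$ by $\sqrt t$ and using dominated convergence, we find
$$
\|u^{\rm lin}(t)-M\mathcal G(t)\|=o(t^{-3/4}),\qquad\|u^{\rm lin}(t)\|\lesssim(1+t)^{-3/4}.
$$

Let $y(t)=\|u(t)\|$. By Lemma 4.2(i) and the Cauchy–Schwarz inequality, the part of the nonlinear term in (5.1) coming from $[t_0,t]$ has norm at most
$$
C\Big(\int_{t_0}^t\|u\|_{L^\infty}^2\,y^2\,ds\Big)^{1/2}.
$$
Taking $t_0=0$ and using Gronwall's inequality shows that $y$ is bounded. Hence $u^2\in L^2L^2$.

Now take $t_0=t/2$. On $[0,t/2]$, use $|\widehat{u^2}|\le y^2$ for the oscillating part of $K_{tt}$. For the exponentially decaying remainder and for high frequencies, use $u^2\in L^2L^2$. We obtain
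$$
\|u(t)-u^{\rm lin}(t)\|\le C(1+t)^{-5/4}\Big(1+\int_0^{t/2}y^2\Big)+o(1)\sup_{[t/2,t]}y. \tag{7.1}
$$

The last term can be absorbed for large $t$ in any polynomially weighted supremum of $y$. Starting from boundedness, (7.1) gives $y\lesssim(1+t)^{-1/4}$. A second application gives $y\lesssim(1+t)^{-3/4}$. Then $y\in L^2(0,\infty)$, and the right side of (7.1) is $o(t^{-3/4})$.

Finally, Plancherel's theorem and the Riemann–Lebesgue lemma give $\|\mathcal G(t)\|^2\sim\frac12(8\pi dt)^{-3/2}$. ∎

**Remark 7.2** (On optimality of the known rates). The small solutions of [20] satisfy $\nabla u\in L^2H^1$, so Theorem 7.1 applies to them. The decay theorem of [20] gives the rate $t^{-3/4}$ for $u$ and for
$$\mathbf U=\big(u+\tau u_t,\ \nabla(\psi+\tau u),\ \nabla u\big),$$
and the rate $t^{-5/4}$ for $u_t$ and $\nabla\mathbf U$. If $M\ne0$, none of these exponents can be improved.

Indeed, $u+\tau u_t$ has the same profile as $u$, and a fixed fraction of the norm of $\mathcal G$ lies in $|\xi|\ge t^{-1/2}$. This gives the lower bounds for $\mathbf U$ and $\nabla\mathbf U$. Moreover, $\|\mathcal G(t+\sqrt t)-\mathcal G(t)\|\gtrsim t^{-3/4}$, so $\sup_{[t,t+\sqrt t]}\|u_t\|\gtrsim t^{-5/4}$. Exponentially fading memory thus changes the speed and the diffusivity of the final wave, but not its decay exponent.
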